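\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathbf{I}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of regularity for the Vlasov-Poisson-Boltzmann system without angular cutoff}
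\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Deng's theorems on the two-species non-cutoff Vlasov-Poisson-Boltzmann system in $\R^3$ with hard potential: solutions near a Maxwellian exist globally, decay at the optimal rate, and are smooth in $(t,x,v)$ for $t>0$. Pseudo-differential calculus is replaced by the Leibniz rule. By conservation of momentum, multiplication by $v$ acts on the collision operator as a derivative does. One energy inequality, applied to nine first-order operators with time-dependent coefficients, therefore gains derivatives and velocity weights together. As a by-product, smallness of a single second-order norm of the data makes the solution smooth, and Schwartz in $v$, at all positive times.
\end{abstract}

\tableofcontents

\section{Introduction}
The Vlasov-Poisson-Boltzmann system governs a dilute gas of ions and electrons that collide with one another and move in the electric field they generate. For hard potentials without angular cutoff, Deng \cite{Deng} proved two theorems about solutions near a Maxwellian. The first gives global existence with optimal decay, and the second gives smoothness at positive times. We prove both by a simpler method and under weaker assumptions on the data. Apart from textbook facts, we quote only the collision estimates of Gressman and Strain stated in Lemma \ref{GS}. They involve the velocity variable alone, and \cite{Deng} relies on them as well.

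\paragraph{Model and Equation.}
The densities $F_\pm(t,x,v)$, with $t\ge0$ and $x,v\in\R^3$, satisfy
\begin{gather*}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
E=-\nabla_x\phi,\qquad-\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv,\qquad\phi\to0\text{ as }|x|\to\infty .
\end{gather*}
With the usual meaning of primes and stars,
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(F'_*G'-F_*G)\,d\sigma dv_*,\qquad
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\quad v'_*=v+v_*-v'.
\]

\paragraph{Collision Kernel.}
We make the assumptions of \cite{Deng}. Thus $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$, the kernel vanishes for $\theta>\pi/2$, and
\[
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}\ \text{ on }(0,\pi/2],\qquad 0<s<1,\qquad\gamma+2s\ge0 .
\]

The energy method for this system goes back to Guo \cite{Guo02}, who treated hard spheres. Without cutoff, the sharp collision estimates of \cite{GS,AMUXY1} led to global solutions for soft potentials \cite{DL} and for hard potentials \cite{XXZ}. Smoothing for the Boltzmann equation without a field was proved in \cite{AMUXY0,AMUXY2}. For the system with a field it was obtained in \cite{Deng}, by a multiplier method in the Weyl calculus; see \cite{DengSoft} for soft potentials. The work closest to ours in method is that of Chen, Li and Xu \cite{CLX}. They introduced the time-dependent vector fields used below, to prove sharp Gevrey smoothing for the Boltzmann equation on the torus with $\gamma\ge0$. Xu and Xu \cite{XX} combined these fields with creation and annihilation operators for the Landau equation.

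\paragraph{Reformulation.}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\mu^{1/2}f_\pm$ and $f=(f_+,f_-)$. Put
\[
q=\operatorname{diag}(1,-1),\quad\e=(1,1)\mu^{1/2},\quad\bT=\partial_t+v\cdot\nabla_x,\quad
A_j=\frac{v_j}2+\partial_{v_j},\quad A_j^*=\frac{v_j}2-\partial_{v_j}.
\]
If $M(v)$ is a polynomial multiple of $\mu^{1/2}$, let
\[
\T_M(h_1,h_2)=\iint B\,M(v_*)\big(h_1(v'_*)h_2(v')-h_1(v_*)h_2(v)\big)\,d\sigma dv_*,\qquad
\Gamma_M(f,g)_\pm=\T_M(f_++f_-,g_\pm).
\]
We omit the subscript when $M=\mu^{1/2}$, and set $Lf=\Gamma(\e,f)+\Gamma(f,\e)$. The Cauchy problem becomes
\begin{gather}
\bT f-qE\cdot A^*f-E\cdot v\,q\e-Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0,\label{eq}\\
E=-\nabla_x\phi,\qquad\nabla_x\cdot E=\rho:=(f,q\e)_{L^2_v}.\label{poisson}
\end{gather}
Let $G=(f,v\,q\e)_{L^2_v}$ be the current. Testing \eqref{eq} with $q\e$ gives $\partial_t\rho+\nabla_x\cdot G=0$, so that
\begin{equation}\label{ampere}
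\partial_tE=-\nabla_x\Delta_x^{-1}\nabla_x\cdot G .
\end{equation}

\paragraph{Notations.}
We write $w=(1+|v|^2)^{1/2}$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$. The norm and scalar product of $L^2_{x,v}$ or $L^2_x$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Single bars denote norms in $v$ only, $B_C$ is the ball $|v|\le C$, and $Z_1=L^2_v(L^1_x)$. The Fourier transform in $x$ is $\widehat f(y)$. Positive constants $C$ and $\lambda$ may change from line to line.

(i) The operator $L$ is symmetric. The orthogonal projection onto its kernel has the form
\[
\P f=\big(a+b\cdot v+c(|v|^2-3)\big)\e+\tfrac12\rho\,q\e ,
\]
and $\P\Gamma(f,f)=0$ by the conservation laws.

(ii) Fix a real number $m\ge0$. With $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, the norm $N^{s,\gamma}_m$ of \cite{GS} is
\begin{equation}\label{Dnorm}
|h|_D^2=|w^{m+\gamma/2+s}h|_{L^2}^2+\iint_{d(v,v')\le1}w(v)^{2m+\gamma+2s+1}\frac{|h(v')-h(v)|^2}{d(v,v')^{3+2s}}\,dv'dv .
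\end{equation}
Locally this is the $H^s$ norm, and $C_c^\infty$ is dense in $D$. Let $|h|_{D'}=\sup_{|g|_D\le1}|(w^{2m}h,g)_{L^2_v}|$. Since $\gamma+2s\ge0$, we have $|h|_{D'}\le|w^mh|_{L^2}\le|h|_D$. We write $D_0$ and $D_0'$ to specify $m=0$.

(iii) The letter $Y$ stands for one of the six operators $A_j,A_j^*$, and $Y^J$ for an ordered product of $|J|$ of them. The commutator of any two letters is a constant. For $I=(\alpha,J)$ put $Z^I=\partial^\alpha Y^J$ and $|I|=|\alpha|+|J|$. Define
\[
\|g\|_k^2=\sum_{|I|\le k}\|w^mZ^Ig\|^2,\qquad
\|g\|_{D,k}^2=\sum_{|I|\le k}\|Z^Ig\|_{L^2_xD}^2,\qquad
\|g\|_{D',k}^2=\sum_{|I|\le k}\|Z^Ig\|_{L^2_xD'}^2 .
\]
The first norm defines the space $\cH^k$. The intersection $\cH^\infty$ of these spaces does not depend on $m$. The products $Y^J$ with $|J|\le j$ span the same space as the operators $v^\nu\partial_\beta$ with $|\nu|+|\beta|\le j$. Hence
\begin{equation}\label{equiv}
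\|g\|_k^2\approx\sum_{|\alpha|+|\beta|\le k}\|w^{m+k-|\alpha|-|\beta|}\partial^\alpha_\beta g\|^2 .
\end{equation}

\paragraph{Main results.}
For $l\ge K$, the energy functionals of \cite{Deng} (without time weights) are equivalent to
\begin{align*}
\E^h_{K,l}&=\|E\|_{H^K}^2+\sum_{1\le|\alpha|\le K}\|\partial^\alpha\P f\|^2+\sum_{|\alpha|+|\beta|\le K}\|w^{l-|\alpha|-|\beta|}\partial^\alpha_\beta(\I-\P)f\|^2,\\
\E_{K,l}&=\E^h_{K,l}+\|\P f\|^2 .
\end{align*}
By a solution we mean a pair $(f,E)$ that satisfies \eqref{eq}--\eqref{poisson} in the sense of distributions and for which, with $m=0$ and every finite $T$,
\begin{equation}\label{class}
\sup_{0\le t\le T}\big(\|f\|_2^2+\|E\|^2\big)+\int_0^T\|f\|_{D,2}^2\,dt<\infty .
\end{equation}

\begin{Thm}\label{main1}
Let $\gamma+2s\ge0$, let $K\ge2$ be an integer and let $l\ge K$. If $\E_{K,l}(0)$ is sufficiently small, then \eqref{eq}--\eqref{poisson} has a unique global solution, and $\E_{K,l}(t)\lesssim\E_{K,l}(0)$. If $F_\pm(0)\ge0$, then $F_\pm(t)\ge0$ for all $t\ge0$. If moreover
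\[
\epsilon_0=\E_{K,l}(0)^{1/2}+\|f_0\|_{Z_1}+\|E_0\|_{L^1_x}
\]
is sufficiently small, where $E_0=E(0)$, then for all $t\ge0$
\begin{equation}\label{decay}
\E_{K,l}(t)\lesssim\epsilon_0^2(1+t)^{-3/2},\qquad\E^h_{K,l}(t)\lesssim\epsilon_0^2(1+t)^{-5/2}.
\end{equation}
\end{Thm}

This contains \cite[Theorem 1.1]{Deng}, where $K\ge i+1$ and $l\ge\max\{K,\gamma/2+s+2,\gamma+2s+i+1\}$, with $i=1$ for $s<1/2$ and $i=2$ otherwise.

\begin{Thm}\label{main2}
Let $\gamma+2s>0$. There is $\epsilon_*>0$, depending only on $B$, such that if $\E_{2,2}(0)\le\epsilon_*^2$, then the solution satisfies
\begin{equation}\label{smooth}
\sup_{t\ge\tau}\big(\|w^l\partial_t^j\partial^\alpha_\beta f(t)\|^2+\|\partial_t^j\partial^\alpha E(t)\|^2\big)\le C_{\tau,l,j,\alpha,\beta}\,\E_{2,2}(0)
\end{equation}
for all $\tau>0$, $l\ge0$, $j\ge0$ and all $\alpha,\beta$. In particular $f\in C^\infty((0,\infty);C^\infty(\R^3_x;\mathscr S(\R^3_v)))$.
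\end{Thm}

In \cite[Theorem 1.2]{Deng} one assumes that $\epsilon_1=\E_{i+1,l}(0)^{1/2}+\|f_0\|_{Z_1}+\|E_0\|_{L^1_x}$ is small, and obtains $\|w^{l-|\alpha|-|\beta|}\partial^\alpha_\beta f(t)\|^2\le C_\tau\epsilon_1^2$ for $t\ge\tau$ and $|\alpha|+|\beta|\le K\le l$. Time derivatives and Schwartz decay are obtained there under smallness for all weights. Since $\E_{2,2}(0)\lesssim\epsilon_1^2$, Theorem \ref{main2} contains both assertions. (The time weights in \cite{Deng} equal $1$ up to order two, so they do not affect this comparison.)

Three points account for the simplification. First, multiplication by $v_j$ obeys the same Leibniz rule for $\Gamma$ as $\partial_{v_j}$ does. Weights and derivatives can therefore be counted together in the scale $\cH^k$. In this scale we prove one linear energy inequality, Lemma \ref{energy}, whose smallness condition does not depend on $k$. It uses Guo's factor $e^{\pm\phi}$, and \eqref{equiv} is a hierarchy of weights of the kind he introduced \cite{Guo12}.

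Second, we pass from $\cH^k$ to $\cH^{k+1}$ by applying that inequality to $Vf$, where $V$ is one of
\[
\psi\partial_{x_j}+\psi'\partial_{v_j},\qquad\psi A_j,\qquad\psi A_j^*,\qquad\psi=t^N .
\]
The first of these is the field of \cite{CLX}; powers of $t$ are used for the same purpose in \cite{Herau,Deng}. Modulo the family itself, the commutators with $\bT$ contain no $x$ derivative. For large $N$ they are absorbed by H\"older's inequality in the velocity variable. No subelliptic estimate or averaging lemma is needed.

Third, we remove from $f$ only the low frequencies of $\P f$. A single weighted estimate then suffices, and the global bound closes without any time decay. The unweighted estimates also hold for Grad's Hermite truncations \cite{Grad}. These provide the smooth solutions on which all computations are made.

Section \ref{sec2} contains the collision estimates and the linear energy inequality, and Section \ref{sec3} treats the fluid part. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec4} and \ref{sec5}. Two elementary consequences of \eqref{Dnorm} are checked in the Appendix.

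\section{Preliminaries}\label{sec2}
For scalar $h$ let $\cL_1h=-\T(\mu^{1/2},h)$ and $\cL h=\cL_1h-\T(h,\mu^{1/2})$. Let $P_0$ be the orthogonal projection onto the span of $\mu^{1/2}$, $v_j\mu^{1/2}$, $|v|^2\mu^{1/2}$.

\begin{Lem}[Gressman and Strain \cite{GS}]\label{GS}
Let $\gamma+2s\ge0$ and $m\ge0$.

(i) $|\T_M(h_1,h_2)|_{D'}\le C_M|w^mh_1|_{L^2}|h_2|_D$ for $M=\partial_\beta\mu^{1/2}$, and hence for every polynomial multiple $M$ of $\mu^{1/2}$.

(ii) $(\cL h,h)_{L^2_v}\ge\lambda|h-P_0h|_{D_0}^2$.

(iii) $(w^{2m}\cL h,h)_{L^2_v}\ge\lambda|h|_D^2-C|h|_{L^2(B_C)}^2$, and the same holds for $\cL_1$.
\end{Lem}

In \cite{GS}, part (i) is Theorem 2.1 in the weighted form proved in Section 6.1, part (ii) is Theorem 8.1, and part (iii) is contained in Lemmas 2.4--2.6. (The operator $\cL_1$ is the ``norm part'' of that paper plus multiplication by a function of size $O(w^\gamma)$, which is of lower order.)

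\begin{Lem}\label{lemL}
We have $|Lg|_{D'}\lesssim|g|_D$ and
\[
-(Lg,g)_{L^2_v}\ge\lambda|(\I-\P)g|_{D_0}^2,\qquad-(w^{2m}Lg,g)_{L^2_v}\ge\lambda|g|_D^2-C|g|_{L^2(B_C)}^2 .
\]
\end{Lem}
\begin{proof}
With $g_1=g_++g_-$ and $g_2=g_+-g_-$,
\[
-(w^{2m}Lg,g)_{L^2_v}=(w^{2m}\cL g_1,g_1)_{L^2_v}+(w^{2m}\cL_1g_2,g_2)_{L^2_v}.
\]
By Lemma \ref{GS}, it remains to show that $\ell(h):=(\cL_1h,h)_{L^2_v}\gtrsim|h|_{D_0}^2$ when $h\perp\mu^{1/2}$. For $h=\mu^{1/2}p$,
\[
(\cL h,h)_{L^2_v}=\frac14\iiint B\mu\mu_*(p'+p'_*-p-p_*)^2\le\iiint B\mu\mu_*(p'-p)^2=2\ell(h),
\]
as noted in \cite{AMUXY1}. Thus $|h-P_0h|_{D_0}^2\lesssim\ell(h)$. The form $\ell$ vanishes only on multiples of $\mu^{1/2}$, and $P_0$ has finite rank. Hence also $|P_0h|_{D_0}^2\lesssim\ell(P_0h)\le2\ell(h)+2\ell(h-P_0h)\lesssim\ell(h)$.
\end{proof}

\begin{Lem}[Leibniz rule]\label{leibniz}
If $Y$ is a real linear combination of the $v_j$ and $\partial_{v_j}$, with formal adjoint $Y^*$, then
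\[
Y\Gamma_M(f,g)=\Gamma_M(Yf,g)+\Gamma_M(f,Yg)-\Gamma_{Y^*M}(f,g).
\]
\end{Lem}
\begin{proof}
For $Y=\partial_{v_j}$, use the invariance of the collision integral under a common translation of $v$ and $v_*$. For $Y=v_j$, write $v_j=v'_{*j}+v'_j-v_{*j}$ in the gain term and $v_j=v_{*j}+v_j-v_{*j}$ in the loss term. Both computations apply to the kernel $B\1_{\theta>\varepsilon}$, and for Schwartz functions we may let $\varepsilon\to0$.
\end{proof}

For functions of $x\in\R^3$ with values in a Hilbert space we shall use
\begin{equation}\label{sob}
\|h\|_{L^6}\lesssim\|\nabla h\|_{L^2},\qquad\|h\|_{L^3}^2\lesssim\|h\|_{L^2}\|\nabla h\|_{L^2},\qquad\|h\|_{L^\infty}^2\lesssim\|\nabla h\|_{L^2}\|\nabla^2h\|_{L^2}.
\end{equation}

\begin{Lem}\label{products}
Let $k\ge2$, $I=(\alpha,J)$, $|I|\le k$ and $\varphi=\varphi(x)$. Then
\begin{gather}
\|Z^I\Gamma_M(f,g)-\Gamma_M(f,Z^Ig)\|_{D',0}\lesssim\|f\|_k\|g\|_{D,k-1}^{1/2}\|g\|_{D,k}^{1/2},\label{comG}\\
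\|\Gamma_M(f,g)\|_{D',k}\lesssim\|f\|_k\|g\|_{D,k},\label{prodG}\\
\|[Z^I,L]g\|_{D',0}\lesssim\sum_{|J'|<|J|}\|\partial^\alpha Y^{J'}g\|_{D,0},\qquad\|[Y,L]g\|_{D',k}\lesssim\|g\|_{D,k},\label{comL}\\
\|\varphi g\|_k\lesssim\|\varphi\|_{H^k}\|g\|_k,\qquad\|[Z^I,\varphi Y]g\|_0\lesssim\|\varphi\|_{H^{k+1}}\|g\|_k.\label{comE}
\end{gather}
\end{Lem}
\begin{proof}
By Lemma \ref{leibniz}, the difference in \eqref{comG} is a sum of terms $\Gamma_{M'}(Z^{I_1}f,Z^{I_2}g)$ with $|I_1|+|I_2|\le k$ and $|I_2|\le k-1$. Apply Lemma \ref{GS}(i) and \eqref{sob}, placing the two factors in $L^6_x\times L^3_x$ if $|I_2|=k-1$, and in $L^2_x\times L^\infty_x$ otherwise. For \eqref{prodG}, estimate the remaining term $\Gamma_M(f,Z^Ig)$ in $L^\infty_x\times L^2_x$. The same expansion with one argument equal to $\e$ gives \eqref{comL}, and the same choice of exponents gives the first bound in \eqref{comE}.

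Finally, $[Z^I,\varphi Y]g$ is a combination of terms $\partial^{\alpha_1}\varphi\,Z^{I_2}g$ with $|\alpha_1|\le k$, $|I_2|\le k$ and $|\alpha_1|+|I_2|\le k+1$. Use $L^\infty_x\times L^2_x$ if $|\alpha_1|\le1$, and $L^3_x\times L^6_x$ otherwise.
\end{proof}

It follows (see the Appendix) that for $m=0$ there is an integer $p\ge2$ such that, for all $k$,
\begin{equation}\label{loss}
\|Lg\|_k\lesssim\|g\|_{k+p},\qquad\|\Gamma(f,g)\|_k\lesssim\|f\|_{k+p}\|g\|_{k+p}.
\end{equation}

\paragraph{The linear energy inequality.}
Let $(f,E)$ satisfy \eqref{poisson} and \eqref{ampere}, and set
\[
\E_k=\|f\|_k^2+\|E\|^2,\qquad\A g=\bT g-qE\cdot A^*g-Lg-\Gamma(f,g).
\]
Since $\|\nabla_xE\|_{H^k}\approx\|\rho\|_{H^k}$, we obtain from \eqref{ampere} and \eqref{sob} that
\begin{equation}\label{field}
\|E\|_{H^{k+1}}\lesssim\E_k^{1/2},\qquad\|\phi\|_{L^\infty}+\|E\|_{L^\infty}+\|\partial_t\phi\|_{L^\infty}\lesssim\E_2^{1/2}.
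\end{equation}
When $\E_2\le1$, integration by parts gives Guo's identity \cite{Guo12},
\begin{equation}\label{guo}
2\big(\bT h-qE\cdot A^*h,\,e^{q\phi}w^{2m}h\big)=\frac d{dt}\|e^{q\phi/2}w^mh\|^2+O(\E_2^{1/2})\|w^mh\|^2 .
\end{equation}
Indeed, the two terms containing $E\cdot v$ cancel, and what is left involves only $\partial_t\phi$ and $E\cdot\nabla_vw^{2m}$.

\begin{Lem}\label{energy}
There is $\delta_0>0$, depending only on $B$ and $m$, such that if $\E_2\le\delta_0$, then
\begin{equation}\label{en0}
\frac d{dt}\|e^{q\phi/2}w^mh\|^2+\lambda\|h\|_{D,0}^2\le2(\A h,e^{q\phi}w^{2m}h)+C\|h\|_{L^2(\R^3\times B_C)}^2 .
\end{equation}
Moreover, for every $k\ge2$ there is $\kappa\in(0,1)$ such that the scalar product
\[
\langle g,h\rangle_k=\sum_{|I|\le k}\kappa^{|J|}\big(Z^Ig,\,e^{q\phi}w^{2m}Z^Ih\big),\qquad I=(\alpha,J),
\]
satisfies, for $g\in C^1_t\cH^\infty$,
\begin{equation}\label{enk}
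\frac d{dt}\langle g,g\rangle_k+\lambda_k\|g\|_{D,k}^2\le2\langle\A g,g\rangle_k+C_k\big(\|g\|_{H^k_xL^2_v}^2+\E_k\|g\|_k^2+\E_k^2\|g\|_{D,k-1}^2\big).
\end{equation}
\end{Lem}
Note that $\langle g,g\rangle_k\approx\|g\|_k^2$ and $|\langle h,g\rangle_k|\lesssim\|h\|_{D',k}\|g\|_{D,k}$.
\begin{proof}
The terms $(Lh,(e^{q\phi}-1)w^{2m}h)$ and $(\Gamma(f,h),e^{q\phi}w^{2m}h)$ are $O(\E_2^{1/2})\|h\|_{D,0}^2$. So \eqref{en0} follows from \eqref{guo} and Lemma \ref{lemL} if $\delta_0$ is small. This is the only condition on $\delta_0$.

Apply \eqref{en0} to $h=Z^Ig$, multiply by $\kappa^{|J|}$ and sum over $|I|\le k$. Since $[\bT,Y]=\pm\partial_{x_j}$, Lemma \ref{products} and \eqref{field} give
\[
\|[\A,Z^I]g\|_{D',0}\le C_k\Big(\sum_{|I'|\le k,\ |J'|<|J|}\|Z^{I'}g\|_{D,0}+\E_k^{1/2}\|g\|_k+\E_k^{1/2}\|g\|_{D,k-1}^{1/2}\|g\|_{D,k}^{1/2}\Big).
\]
As $\kappa^{|J|}\le\kappa^{1/2}\kappa^{|J|/2}\kappa^{|J'|/2}$, the first term contributes at most $C_k\kappa^{1/2}\sum_I\kappa^{|J|}\|Z^Ig\|_{D,0}^2$. We fix $\kappa$ so small that this is absorbed. By Young's inequality, the other two terms contribute at most $\eta\|g\|_{D,k}^2$, with $\eta$ arbitrarily small, plus the last two terms of \eqref{enk}.

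It remains to bound the local terms. Since $H^{j+s}(B_C)$ embeds compactly in $H^j(B_C)$,
\[
|Y^Jh|_{L^2(B_C)}\le\eta\sum_{|J'|\le|J|}|Y^{J'}h|_D+C_\eta|h|_{L^2}.
\]
Taking $h=\partial^\alpha g$ and $\eta$ small gives \eqref{enk}.
\end{proof}

\paragraph{Hermite truncation.}
Let $\bS_n$ be the orthogonal projection of $L^2_v$ onto the functions $p(v)\mu^{1/2}$ with $\deg p\le n$, and let $\bS_\infty=\I$. Thus $\bS_n$ is the spectral projection of the harmonic oscillator $A^*\cdot A$ on $[0,n]$. For $3\le n\le\infty$, a \emph{smooth solution of order $n$} is a pair $(f,E)\in C^1([0,T];\cH^\infty\times H^\infty)$ satisfying \eqref{poisson}, \eqref{ampere} and
\begin{equation}\label{approx}
\A f=E\cdot v\,q\e+R,\qquad\bS_nf=f,\qquad\bS_nR=0 .
\end{equation}
For $n=\infty$ this is \eqref{eq}. When $n<\infty$ we always take $m=0$. Each letter $Y$ shifts the Hermite degree by one, so $(Y^J)^*Y^J$ commutes with $\bS_n$. Consequently, for each species and each $(t,x)$,
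\begin{equation}\label{orth}
(Z^IR_\pm,Z^Ig_\pm)_{L^2_v}=0\qquad\text{whenever }\bS_ng=g .
\end{equation}
For this reason $R$ drops out of the energy estimates below, and their constants do not depend on $n$.

\section{Macroscopic Estimate}\label{sec3}
Let $(f,E)$ be a smooth solution of order $n$, and put $\cN=\Gamma(f,f)+qE\cdot A^*f$. With $r=|y|$, $\omega=y/r$ and $v_\omega=v\cdot\omega$, equation \eqref{approx} reads
\begin{equation}\label{fourier}
\partial_t\widehat f+irv_\omega\widehat f-\widehat E\cdot v\,q\e-L\widehat f=\widehat\cN+\widehat R .
\end{equation}
We recover the dissipation of $\P f$ and $E$ from interaction functionals, following Kawashima \cite{Kaw} and Duan and Strain \cite{DS}. Set
\[
\Xi=|(\I-\P)\widehat f|_{D_0}+|\bS_3\widehat\cN|_{L^2}.
\]

\begin{Lem}\label{macro}
There are functions $\cI_1(t,y)$ and $\cI_2(t,y)$, with $|\cI_1|\lesssim|\widehat f|_{L^2}^2$ and $|\cI_2|\lesssim|\widehat E|\,|(\I-\P)\widehat f|_{L^2}$, such that
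\[
\partial_t\cI_1+\frac{\lambda r^2}{1+r^2}|(\widehat a,\widehat b,\widehat c)|^2\le C\Xi^2,\qquad
\partial_t\cI_2+\lambda\big(|\widehat E|^2+|\widehat\rho|^2\big)\le C\Xi^2 .
\]
\end{Lem}
\begin{proof}
For a polynomial $p$ let $\{p\}=\frac12(\widehat f,p\e)_{L^2_v}$. If $\deg p\le3$, then \eqref{fourier} gives $\partial_t\{p\}+ir\{v_\omega p\}=O(\Xi)$, because the field terms of the two species cancel. We use the moments
\[
\widehat a=\{1\},\quad\widehat b=\{v\},\quad\widehat c=\tfrac16\{|v|^2-3\},\quad
\Theta=\{v_\omega v-\tfrac13|v|^2\omega\},\quad\Lambda=\tfrac1{10}\{v_\omega(|v|^2-5)\}.
\]
The moments $\Theta$, $\Lambda$ and $\widehat G$ depend only on $(\I-\P)\widehat f$, so they are $O(\Xi)$. We evaluate $\{v_\omega p\}$ on $\P\widehat f$, and also test \eqref{fourier} with $v\,q\e$, using $iy\widehat\rho=-r^2\widehat E$. This shows that each of
\begin{gather*}
\partial_t\widehat a+ir\,\omega\cdot\widehat b,\qquad
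\partial_t\widehat b+ir(\widehat a+2\widehat c)\omega,\qquad
\partial_t\widehat c+\tfrac13ir\,\omega\cdot\widehat b,\\
\partial_t\Theta+ir\big(\widehat b+\tfrac13(\omega\cdot\widehat b)\omega\big),\qquad
\partial_t\Lambda+ir\widehat c,\qquad
\partial_t\widehat G-(2+r^2)\widehat E
\end{gather*}
is $O((1+r)\Xi)$. With $(\cdot|\cdot)$ the Hermitian product, define
\[
\cI_1=\frac1{1+r^2}\Re\Big[(\Lambda|ir\widehat c)+(\Theta|ir\widehat b)+\tfrac14(\omega\cdot\widehat b\,|ir\widehat a)\Big],\qquad\cI_2=-\Re(\widehat G|\widehat E).
\]
Since $|\partial_t\widehat E|\le|\widehat G|$ by \eqref{ampere}, we find
\begin{align*}
(1+r^2)\partial_t\cI_1&\le-r^2\Big(|\widehat c|^2+\tfrac34|\widehat b|^2+\tfrac14|\widehat a|^2-\tfrac12|\widehat a||\widehat c|\Big)+Cr(1+r)\,\Xi\,\big(|(\widehat a,\widehat b,\widehat c)|+\Xi\big),\\
\partial_t\cI_2&\le-(2+r^2)|\widehat E|^2+C(1+r)\,\Xi\,|\widehat E|+C\Xi^2 .
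\end{align*}
The first bracket is at least $\frac18|(\widehat a,\widehat b,\widehat c)|^2$, and $|\widehat\rho|=r|\widehat E|$. Young's inequality finishes the proof.
\end{proof}

\begin{Lem}\label{low}
For $|y|\le1$ there is $\cM(t,y)\approx|\widehat f|_{L^2}^2+|\widehat E|^2$ such that
\[
\partial_t\cM+\lambda|y|^2\cM\lesssim|\widehat\cN|_{D_0'}^2+\|E\|\big(\|\rho\|+\|G\|\big)\cM^{1/2}.
\]
\end{Lem}
\begin{proof}
Test \eqref{fourier} with $\widehat f$. By \eqref{ampere}, $2\Re(\widehat E|\widehat G)=-\partial_t|\widehat E|^2$. Hence Lemma \ref{lemL} gives
\[
\partial_t\big(|\widehat f|_{L^2}^2+|\widehat E|^2\big)+\lambda|(\I-\P)\widehat f|_{D_0}^2\lesssim|\widehat\cN|_{D_0'}^2+|\P\widehat\cN|_{L^2}|\widehat f|_{L^2}.
\]
The scalar products of $\cN$ with $\e$, $q\e$, $v\e$, $|v|^2\e$ are $0$, $0$, $\rho E$, $2E\cdot G$. Therefore $|\P\widehat\cN|_{L^2}\lesssim\|E\|(\|\rho\|+\|G\|)$. Also $|\bS_3\widehat\cN|_{L^2}\lesssim|\widehat\cN|_{D_0'}$. By Lemma \ref{macro} we may take $\cM=|\widehat f|_{L^2}^2+|\widehat E|^2+\eta(\cI_1+\cI_2)$ with $\eta$ small.
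\end{proof}

\section{Global Existence}\label{sec4}
Let $(f,E)$ be a smooth solution of order $n$ on $[0,T]$, and let $k\ge2$. Define the orthogonal projection $\Pi$ by $\widehat{\Pi f}=\1_{|y|\le1}\P\widehat f$. Put $u=f-\Pi f$ and
\[
\E_k^h=\|u\|_k^2+\|\nabla_x\Pi f\|^2+\|E\|^2,\qquad\D_k=\|u\|_{D,k}^2+\|\nabla_x\Pi f\|^2+\|E\|^2 .
\]
From the definitions, and from $\|E\|_{H^{k+1}}\lesssim\|E\|+\|\nabla_x\rho\|_{H^{k-1}}$, we have
\begin{equation}\label{basic}
\begin{gathered}
\E_k\approx\E_k^h+\|\Pi f\|^2,\qquad\|E\|_{H^{k+1}}^2+\|\rho\|^2+\|G\|^2\lesssim\E_k^h\le\D_k,\\
\|\nabla_xf\|_{D,k-1}^2\lesssim\D_k,\qquad\|f\|_{D,k}^2\lesssim\E_k+\D_k .
\end{gathered}
\end{equation}
By \eqref{equiv}, $\E_K\approx\E_{K,l}$ and $\E_K^h\approx\E^h_{K,l}$ when $m=l-K$.

By \eqref{sob}, $\|Z^I\Pi f\|_{L^\infty_xD}\lesssim\|\nabla_x\Pi f\|$ for every $I$. We use this and the Leibniz rule for $\Gamma(f,\Pi f)$, and \eqref{prodG} for $\Gamma(f,u)$. Since $\bS_3A^*$ is bounded on $L^2_v$, we get
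\begin{equation}\label{nonlin}
\|\Gamma(f,\Pi f)\|_{D',k}^2+\|\Gamma(f,f)\|_{H^k_xD_0'}^2+\|\cN\|_{L^2_xD_0'}^2+\|\bS_3\cN\|_{H^k_xL^2_v}^2\lesssim\E_k\D_k .
\end{equation}
Here the last three terms are estimated with $m=0$, which suffices because $\E_k$ and $\D_k$ increase with $m$.

The next theorem gives a pair of Lyapunov inequalities of the type used in \cite{DS,Strain}.

\begin{Thm}\label{global}
Suppose that $\E_k(0)$ is sufficiently small, depending on $k$ and $m$ but not on $n$ or $T$. Then there are $\widetilde\E^h\approx\E_k^h$ and $\widetilde\E\approx\E_k$ such that
\begin{equation}\label{lyap}
\frac d{dt}\widetilde\E^h+\lambda\D_k\le C\|\nabla_x\Pi f\|^2,\qquad\frac d{dt}\widetilde\E+\lambda\D_k\le0 .
\end{equation}
In particular, for $0\le t\le T$,
\begin{equation}\label{bound}
\sup_{[t,T]}\E_k+\int_t^T\D_k\lesssim\E_k(t).
\end{equation}
\end{Thm}
\begin{proof}
By continuity in time, it is enough to prove \eqref{lyap} when $\sup_{[0,T]}\E_k$ is small. Put $\Err=\D_k^{1/2}\|\nabla_x\Pi f\|+\E_k^{1/2}\D_k$.

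\emph{Step 1. Space derivatives.} Test \eqref{approx} with $u$. By \eqref{ampere},
\[
\frac12\frac d{dt}\big(\|u\|^2+\|E\|^2\big)-(Lf,f)=(\cN-v\cdot\nabla_x\Pi f,u)\lesssim\Err .
\]
For $1\le|\alpha|\le k$, apply $\partial^\alpha$ to \eqref{approx}, test with $e^{q\phi}\partial^\alpha f$, and use \eqref{guo} with $m=0$. In the terms containing $L\partial^\alpha f$ and $\partial^\alpha E\cdot v\,q\e$, replace $e^{q\phi}$ by $1$. By \eqref{field} and \eqref{basic}, this replacement and the error in \eqref{guo} cost $O(\E_k^{1/2}\D_k)$. So do $[\partial^\alpha,E\cdot A^*]f$ and $\partial^\alpha\Gamma(f,f)$, by \eqref{comE} and \eqref{nonlin}. By Lemma \ref{lemL}, the functional
\[
U=\|u\|^2+\sum_{1\le|\alpha|\le k}\|e^{q\phi/2}\partial^\alpha f\|^2+\sum_{|\alpha|\le k}\|\partial^\alpha E\|^2
\]
therefore satisfies $U'+\lambda\|(\I-\P)f\|_{H^k_xD_0}^2\lesssim\Err$. Let
\[
U_1=U+\eta\int(1+|y|^2)^k\big(\1_{|y|>1}\cI_1+\cI_2\big)\,dy
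\]
with $\eta$ small. Then $U_1\approx U$, and Lemma \ref{macro} and \eqref{nonlin} give
\begin{equation}\label{step1}
U_1'+\lambda\big(\|u\|_{H^k_xL^2_v}^2+\|E\|_{H^k}^2\big)\lesssim\Err .
\end{equation}

\emph{Step 2. Velocity derivatives and weights.} We have $\A u=R+S$, where
\[
S=E\cdot v\,q\e-\bT\Pi f+qE\cdot A^*\Pi f+\Gamma(f,\Pi f),\qquad\partial_t\Pi f=\Pi(\cN-v\cdot\nabla_xf).
\]
All our norms are equivalent on the range of $\Pi$. Hence, by \eqref{nonlin},
\[
\|S\|_{D',k}^2\lesssim\|E\|_{H^k}^2+\|u\|^2+\|\nabla_x\Pi f\|^2+\E_k\D_k .
\]
Since $\langle R,u\rangle_k=0$ by \eqref{orth}, inequality \eqref{enk} yields
\[
\frac d{dt}\langle u,u\rangle_k+\lambda\|u\|_{D,k}^2\lesssim\|u\|_{H^k_xL^2_v}^2+\|E\|_{H^k}^2+\Err .
\]
Set $\widetilde\E^h=U_1+\eta'\langle u,u\rangle_k$ with $\eta'$ small. From \eqref{step1} and $\|\nabla_x\Pi f\|^2\le\Err$ we get $\frac d{dt}\widetilde\E^h+\lambda\D_k\lesssim\Err$. Young's inequality and the smallness of $\E_k$ give the first part of \eqref{lyap}.

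\emph{Step 3. Low frequencies.} Integrate Lemma \ref{low} in $y$. By \eqref{basic} and \eqref{nonlin},
\[
\frac d{dt}\int_{|y|\le1}\cM\,dy+\lambda\|\nabla_x\Pi f\|^2\lesssim\E_k^{1/2}\D_k .
\]
The second part of \eqref{lyap} follows with $\widetilde\E=\widetilde\E^h+C_1\int_{|y|\le1}\cM\,dy$ and $C_1$ large.
\end{proof}

\begin{Thm}\label{thmdecay}
Let $k=K$ and $m=l-K$. If $\epsilon_0$ is sufficiently small, a smooth solution of order $\infty$ satisfies \eqref{decay} on $[0,T]$, with constants independent of $T$.
\end{Thm}
\begin{proof}
Let $X=X(T)=\sup_{t\le T}\big((1+t)^{3/2}\E_k+(1+t)^{5/2}\E_k^h\big)$. By Lemma \ref{GS}(i) and \eqref{basic}, $|\widehat\cN|_{D_0'}^2\le\|\cN\|_{L^1_xD_0'}^2\lesssim\E_k(\E_k+\D_k)$. Thus Lemma \ref{low} gives, for almost every $|y|\le1$,
\begin{equation}\label{M}
\partial_t\cM+\lambda|y|^2\cM\lesssim\E_k(\E_k+\D_k)+\E_k^h\cM^{1/2},\qquad\cM(0,y)\lesssim\epsilon_0^2 .
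\end{equation}
Let $j\ge0$ be an integer. On $[j,j+1]\cap[0,T]$ we have, by \eqref{bound},
\[
\int\E_k(\E_k+\D_k)\,dt\lesssim X^2(1+j)^{-3},\qquad\int\E_k^h\,dt\le X(1+j)^{-5/2}.
\]
Hence $\sup_t\cM\lesssim\epsilon_0^2+X^2+X\sup_t\cM^{1/2}$, that is, $\sup_t\cM\lesssim\epsilon_0^2+X^2$. Inserting this in \eqref{M} and integrating in time, we get
\[
\cM(t,y)\lesssim(\epsilon_0^2+X^2)\sum_{0\le j\le t}e^{-\lambda|y|^2(t-j)}(1+j)^{-5/2}.
\]
For $\nu=0,1$ it follows that
\[
\int_{|y|\le1}|y|^{2\nu}\cM\,dy\lesssim\sum_{0\le j\le t}\frac{\epsilon_0^2+X^2}{(1+t-j)^{3/2+\nu}(1+j)^{5/2}}\lesssim\frac{\epsilon_0^2+X^2}{(1+t)^{3/2+\nu}} .
\]
This bounds $\|\Pi f\|^2$ and $\|\nabla_x\Pi f\|^2$. Since $\widetilde\E^h\lesssim\D_k$, the first part of \eqref{lyap} then gives $\E_k^h\lesssim(\epsilon_0^2+X^2)(1+t)^{-5/2}$. So $X\lesssim\epsilon_0^2+X^2$. As $X(T)$ is continuous and $X(0)\lesssim\epsilon_0^2$, we conclude that $X\lesssim\epsilon_0^2$.
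\end{proof}

From now on $m=0$ unless stated otherwise. The following lemma propagates regularity when $\psi=1$, and will create it when $\psi=t^N$. Let $\cV$ be the family of nine operators
\[
V_j=\psi\partial_{x_j}+\psi'\partial_{v_j},\qquad\psi A_j,\qquad\psi A_j^*\qquad(j=1,2,3).
\]

\begin{Lem}\label{step}
Let $(f,E)$ be a smooth solution of order $n$ with $\E_2\le\delta_0$. Assume either that $\psi=1$, or that $\psi=t^N$, $N\ge2$, $0\le t\le1$ and $n=\infty$. For $k\ge2$ put
\[
W=\sum_{V\in\cV}\langle Vf,Vf\rangle_k,\qquad\cB_k=\E_k+\|f\|_{D,k}^2 .
\]
Then, with constants depending on $k$ and $N$,
\begin{equation}\label{W}
W'+\lambda\sum_{V\in\cV}\|Vf\|_{D,k}^2\lesssim\sum_{V\in\cV}\|[\bT,V]f\|_k^2+(1+\cB_k)W+(1+\E_k)^2\cB_k .
\end{equation}
\end{Lem}
\begin{proof}
Applying $V$ to \eqref{approx} gives $\A Vf=VR+[\bT,V]f+S_V$, where
\[
S_V=V(E\cdot v\,q\e)+q[V,E\cdot A^*]f+[V,L]f+\big(V\Gamma(f,f)-\Gamma(f,Vf)\big).
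\]
The operator $[V,E\cdot A^*]$ is a bounded multiple of $E_j$, plus $\partial_{x_j}E\cdot\psi A^*$ if $V=V_j$. The components of $\psi A^*$ belong to $\cV$. By Lemma \ref{leibniz}, the last bracket is $\Gamma(Vf,f)$ plus a bounded multiple of $\Gamma_{v_j\mu^{1/2}}(f,f)$. So Lemma \ref{products} and \eqref{field} give
\[
\|S_V\|_{D',k}^2\lesssim\cB_k(1+\E_k+W).
\]
Moreover $\langle VR,Vf\rangle_k=0$, by \eqref{orth} if $\psi=1$ and because $R=0$ otherwise. Now apply \eqref{enk} to $g=Vf$, and use $\|Vf\|_{D,k-1}\lesssim\|f\|_{D,k}$ and Young's inequality.
\end{proof}

\begin{Lem}\label{stab}
Let $(f,E)$ and $(\tilde f,\tilde E)$ satisfy \eqref{poisson}, \eqref{ampere} and \eqref{class}. Suppose that they solve \eqref{eq} with additional source terms $R,\tilde R\in L^2_{t,x,v}$, and that $\E_2\le\delta_0$ for the first pair. Then $h=f-\tilde f$ and $\bar E=E-\tilde E$ satisfy
\[
\sup_{[0,T]}\big(\|h\|^2+\|\bar E\|^2\big)+\int_0^T\|h\|_{D,0}^2\le C\Big(\|h(0)\|^2+\|\bar E(0)\|^2+\int_0^T\|R-\tilde R\|^2\Big),
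\]
where $C$ depends only on $T$ and on a bound for $\int_0^T\|\tilde f\|_{D,2}^2$.
\end{Lem}
\begin{proof}
Since $A^*\e=v\e$, we have $\A h=R-\tilde R+q\bar E\cdot A^*(\e+\tilde f)+\Gamma(h,\tilde f)$. Also $\|\bar E\|_{L^6}+\|\partial_t\bar E\|\lesssim\|h\|$. By \eqref{sob} and Lemma \ref{GS}(i),
\[
\|\A h\|_{D',0}\lesssim\|R-\tilde R\|+(1+\|\tilde f\|_{D,2})(\|h\|+\|\bar E\|).
\]
Inequality \eqref{en0} applies to $h$, because $h\in L^\infty_t\cH^2\cap L^2_{t,x}D$ and $\partial_th\in L^2_{t,x}D'$. Gronwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Step 1. Smooth data.} Let $f_0\in\cH^\infty$, with $\E_2(0)$ small. For $3\le n<\infty$ consider \eqref{ampere} together with
\[
\partial_tf+\bS_n(v\cdot\nabla_xf)=E\cdot v\,q\e+\bS_n(Lf+\cN),\qquad f=\bS_nf,\qquad(f,E)|_{t=0}=(\bS_nf_0,E_0).
\]
This is a symmetric hyperbolic system with constant coefficients for finitely many functions of $(t,x)$. Its right side is a linear operator, bounded on every $H^k_x$, plus a quadratic polynomial. By Picard iteration and the bound $\|\varphi_1\varphi_2\|_{H^k}\lesssim\|\varphi_1\|_{H^2}\|\varphi_2\|_{H^k}+\|\varphi_1\|_{H^k}\|\varphi_2\|_{H^2}$, it has an $H^\infty_x$ solution $(f_n,E_n)$ for as long as the $H^2_x$ norm stays bounded. The constraint \eqref{poisson} is preserved, since $\partial_t\rho+\nabla_x\cdot G=0$. Thus $(f_n,E_n)$ is a smooth solution of order $n$.

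By \eqref{orth}, $\|\bS_nf_0\|_k\le\|f_0\|_k$. So Theorem \ref{global} with $k=2$ shows that the solution is global and that $\E_2\le\delta_0$. Take $\psi=1$ in Lemma \ref{step}. Then $[\bT,V]$ is $0$ or $\pm\partial_{x_j}$, so the first term on the right of \eqref{W} is $O(W)$. Gronwall's inequality and induction on $k$ show that $\sup_{[0,T]}\E_k+\int_0^T\cB_k$ is bounded uniformly in $n$, for every $k$ and $T$.

By \eqref{loss}, the remainders $R_n=(\I-\bS_n)(v\cdot\nabla_xf_n-Lf_n-\cN_n)$ then satisfy $\|R_n\|\le C_T/n$. Lemma \ref{stab} shows that $(f_n,E_n)$ converges in $C([0,T];L^2)$. Since $\|h\|_k^2\lesssim\|h\|\,\|h\|_{2k}$, it converges in every $C([0,T];\cH^k\times H^k)$. The limit is a global smooth solution of order $\infty$.

\emph{Step 2. General data.} Let $m=l-K$. Choose $h_\nu\in C_c^\infty(\R^6)$ converging to $f_0$ in $\cH^K$, and also in $Z_1$ if $f_0\in Z_1$. With mollifiers $\zeta_\nu$ in $x$, put
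\[
f_0^\nu=\zeta_\nu*\big(\P f_0+(\I-\P)h_\nu\big)\in\cH^\infty,\qquad E_0^\nu=\zeta_\nu*E_0 .
\]
These data satisfy \eqref{poisson} and converge to $(f_0,E_0)$ in each norm that is assumed finite. Step 1 gives smooth solutions $(f^\nu,E^\nu)$, and Theorems \ref{global} and \ref{thmdecay} apply to them with $k=K$. By Lemma \ref{stab}, $f^\nu$ converges in $C_tL^2\cap L^2_{t,x}D_0$ and $E^\nu$ in $C_tL^2$, on bounded time intervals. By Lemma \ref{GS}(i) the limit solves \eqref{eq}. It inherits \eqref{class}, the bound $\E_{K,l}(t)\lesssim\E_{K,l}(0)$ and \eqref{decay} by weak lower semicontinuity. Uniqueness follows from Lemma \ref{stab}.

\emph{Step 3. Positivity.} Let $m=0$. As in \cite{AMUXY2}, we test with the negative part. Equation \eqref{eq} can be written
\[
(\bT-qE\cdot A^*)(\e+f)=\Gamma(\e+f,\e+f).
\]
Let $g=\max(\e+f,0)$ and $h=\min(\e+f,0)$, componentwise. Then $|h|\le|f|$ pointwise, $|h|_D\le|\e+f|_D$, and
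\[
\Gamma(\e+f,\e+f)=\Gamma(g,g)+Lh+\Gamma(f-h,h)+\Gamma(h,f).
\]
We have $(\Gamma(g,g)_\pm,h_\pm)_{L^2_v}\le0$, because $g_\pm h_\pm=0$ and only the gain term survives. This is immediate when $g_\pm$ and $h_\pm$ are smooth with disjoint compact supports. The general case follows by approximation from Lemma \ref{GS}(i), since truncation is continuous on $D$. Lemmas \ref{GS}(i) and \ref{lemL} and the smallness of $\E_2$ now give, for almost every $(t,x)$,
\[
\big(\Gamma(\e+f,\e+f),e^{q\phi}h\big)_{L^2_v}\le C(1+\|f\|_{D,2}^2)\,|h|_{L^2}^2 .
\]
Let $0\le\chi\in C_c^\infty(\R^3)$ with $\chi(0)=1$, and test the equation with $\chi(\varepsilon x)e^{q\phi}h$. The chain rule is justified by mollifying in $t$. As in \eqref{guo}, the function $z(t)=(h,\chi(\varepsilon x)e^{q\phi}h)$ satisfies
\[
z'\le C(1+\|f\|_{D,2}^2)z+C\varepsilon\|f\|_1^2 .
\]
If $F_\pm(0)\ge0$, then $z(0)=0$. Applying Gronwall's inequality and letting $\varepsilon\to0$ gives $h=0$.
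\end{proof}

\section{Regularity}\label{sec5}
In this section $\gamma+2s>0$ and $m=0$. The strict inequality is used only through the embedding
\begin{equation}\label{embed}
|w^\delta h|_{L^2}+|h|_{H^\delta}\lesssim|h|_D,\qquad\delta=\tfrac s8\min\{1,\gamma+2s\},
\end{equation}
which is checked in the Appendix. Put $\vartheta=1/(1+\delta)<1$, and fix an integer $N$ with $N\vartheta\le N-2$.

\begin{Lem}\label{interp}
For $k\ge0$, $\eta>0$ and $0\le t\le1$,
\[
t^{N-2}\sum_Y\|Yf\|_k\le\eta\sum_Y\|t^NYf\|_{D,k}+C_{k,\eta}\|f\|_{D,k}.
\]
\end{Lem}
\begin{proof}
H\"older's inequality, in $v$ and in its dual variable, gives
\[
|v_jh|_{L^2}\le|w^\delta v_jh|_{L^2}^\vartheta|h|_{L^2}^{1-\vartheta},\qquad
|\partial_{v_j}h|_{L^2}\lesssim|\partial_{v_j}h|_{H^\delta}^\vartheta|h|_{L^2}^{1-\vartheta}.
\]
Take $h=Z^If$ with $|I|\le k$, use \eqref{embed} and integrate in $x$. Since $[Y,Z^I]$ is a combination of operators $Z^{I'}$ with $|I'|<|I|$, we obtain
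\[
\sum_Y\|Yf\|_k\lesssim\Big(\sum_Y\|Yf\|_{D,k}+\|f\|_{D,k}\Big)^\vartheta\|f\|_k^{1-\vartheta}.
\]
Multiply by $t^{N-2}\le t^{N\vartheta}$ and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\epsilon^2=\E_{2,2}(0)$. Choose $\epsilon_*\le1$ so small that Theorems \ref{main1} and \ref{global} apply with $K=l=k=2$ and give $\E_2\le\delta_0$ for all times. No further smallness will be used.

\emph{Step 1. Smooth solutions.} Let $(f,E)$ be a global smooth solution of order $\infty$. We claim that for all $k\ge2$ and $\tau>0$,
\begin{equation}\label{claim}
\sup_{t\ge\tau}\Big(\E_k(t)+\int_t^{t+1}\cB_k\Big)\le C_{k,\tau}\epsilon^2 .
\end{equation}
For $k=2$ this follows from \eqref{basic} and \eqref{bound}. Assume it for some $k$ and all $\tau$. Let $0<\tau\le\frac12$ and $t_0\ge\tau$. Move the origin of time to $t_0$, and apply Lemma \ref{step} on $[0,1]$ with $\psi=t^N$. From $[\bT,\partial_{v_j}]=-\partial_{x_j}$ we compute
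\[
[\bT,V_j]=\psi''\partial_{v_j},\qquad
[\bT,\psi A_j]=\psi'(A_j+\partial_{v_j})-V_j,\qquad
[\bT,\psi A_j^*]=\psi'(A_j^*-\partial_{v_j})+V_j .
\]
Since $2\partial_{v_j}=A_j-A_j^*$ and $\psi'+\psi''\lesssim t^{N-2}$, Lemma \ref{interp} gives, for every $\eta>0$,
\[
\sum_{V\in\cV}\|[\bT,V]f\|_k^2\le\eta\sum_{V\in\cV}\|Vf\|_{D,k}^2+C_\eta\cB_k+CW .
\]
For small $\eta$, inequality \eqref{W} therefore becomes
\[
W'+\lambda\sum_{V\in\cV}\|Vf\|_{D,k}^2\le C(1+\cB_k)W+C(1+\E_k)^2\cB_k .
\]
All operators in $\cV$ vanish at $t=0$, so $W(0)=0$. Gronwall's inequality and the induction hypothesis yield
\[
\sup_{[0,1]}W+\int_0^1\sum_{V\in\cV}\|Vf\|_{D,k}^2\le C_{k,\tau}\epsilon^2 .
\]
For $\tau\le t\le1$, each of $\partial_{x_j}$, $A_j$, $A_j^*$ is a combination of the operators in $\cV$ with coefficients bounded by $C_\tau$. In the original time variable, we have thus bounded $\sup\E_{k+1}+\int\cB_{k+1}$ on $[t_0+\tau,t_0+1]$ by $C_{k,\tau}\epsilon^2$. Every unit interval in $[2\tau,\infty)$ is covered by two such intervals. As $\tau$ is arbitrary, \eqref{claim} holds for $k+1$.

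\emph{Step 2. Passage to the limit and time derivatives.} Apply \eqref{claim} to the approximations $(f^\nu,E^\nu)$ in the proof of Theorem \ref{main1}, with $K=l=2$. By interpolation they converge in $C([\tau,T];\cH^k\times H^k)$ for every $k$ and all $0<\tau<T<\infty$. Hence the solution satisfies
\[
\sup_{t\ge\tau}\big(\|f\|_k+\|E\|_{H^k}\big)\le C_{k,\tau}\epsilon\qquad\text{for all }k .
\]
By \eqref{eq}, \eqref{ampere}, \eqref{comE} and \eqref{loss}, $\partial_t(f,E)$ is the sum of a linear and a bilinear expression in $(f,E)$, each bounded from $\cH^{k+p}\times H^{k+p}$ to $\cH^k\times H^k$. Differentiating repeatedly in $t$ and using $\epsilon\le1$, we see that every $\partial_t^j(f,E)$ is continuous for $t>0$ and obeys the same bounds. In view of \eqref{equiv}, this is \eqref{smooth}. The last assertion follows from Sobolev embedding.
\end{proof}

\section{Appendix}
Throughout the Appendix $m=0$.

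\paragraph{Proof of \eqref{loss}.}
Since $d(v,v')\ge|v-v'|$ and $s<1$, the mean value formula in \eqref{Dnorm} gives $|h|_D\lesssim|w^ah|_{L^2}+|w^a\nabla_vh|_{L^2}$ with $a=(\gamma+2s+1)/2$. Hence $|h|_D\lesssim|(1+A^*\cdot A)^jh|_{L^2}$ for some integer $j\ge1$. By duality, $|h|_{L^2}\lesssim|(1+A^*\cdot A)^jh|_{D'}$. Therefore
\[
\|g\|_{D,k}\lesssim\|g\|_{k+2j},\qquad\|g\|_k\lesssim\|g\|_{D',k+2j}.
\]
Together with \eqref{prodG}, \eqref{comL} and Lemma \ref{lemL}, this gives \eqref{loss} with $p=4j$.

\paragraph{Proof of \eqref{embed}.}
The weighted $L^2$ bound is part of \eqref{Dnorm}. It remains to estimate
\[
\iint_{|z|\le1}|z|^{-3-2\delta}|h(v+z)-h(v)|^2\,dzdv .
\]
For $|z|\le1$ we have $d(v,v+z)\le3w|z|$, where $w=w(v)$. In the region $|z|\le\frac13w^{-4/s}$ this gives $d\le1$. Since $\gamma>-2$ and $2\delta\le s$, it also gives
\[
w^{\gamma+2s+1}d^{-3-2s}\gtrsim w^{-4}|z|^{-3-2s}\ge|z|^{-3-s}\ge|z|^{-3-2\delta}.
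\]
So this region contributes at most $C|h|_D^2$. In the remaining region, bound the difference by $|h(v+z)|+|h(v)|$ and use $w(v+z)\approx w(v)$. The contribution is at most $C\int w^{8\delta/s}|h|^2\,dv$, which is bounded by $C|h|_D^2$ because $8\delta/s\le\gamma+2s$.

\end{document}
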